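\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsfonts, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\no}{\noindent}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\A}{\mathcal{A}}

\begin{document}
\title{Short $\mathbb{C}^k$'s which are not Loewner}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Forn\ae ss and Pal asked whether every Short $\C^k$ is Loewner, that is, whether it can be exhausted by a continuously increasing family of biholomorphic images of the ball or the polydisc. They expected this to hold at least for the non-autonomous basins by which Forn\ae ss first constructed Short $\C^k$'s. We show that the answer is no in every dimension $k\geq 3$, and that the failure occurs among these very basins. In degree at least five, and for rapidly decaying coefficients, it is generic. The reason is that the sizes of the embedded balls which contain a fixed neighbourhood of a point have arbitrarily long gaps. In dimension two we prove that all the basins of Forn\ae ss are Loewner.
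\end{abstract}

\maketitle

\section{Introduction}
\no
Let $k\geq 2$. We write $\B_r$ for the ball of radius $r$ about the origin in $\C^k$, and $\B=\B_1$. A domain $\Omega\subseteq\C^k$ is a {\it Short $\C^k$} if it is an increasing union of biholomorphic images of $\B$, its Kobayashi metric is identically zero, and it carries a non-constant plurisubharmonic (psh) function which is bounded above.

The basic examples come from dynamics. For $d\geq 2$ and $\eta>0$, let $\A_d(\eta)$ be the set of polynomial automorphisms of $\C^k$ of the form
\begin{equation}\label{form}
F=(z_1^d+P_1,\,P_2,\ldots,P_k),
\end{equation}
where the $P_i$ have degree at most $d-1$ and coefficients of modulus at most $\eta$. Fix numbers $1>a_1\geq a_2\geq\cdots>0$ and put $\eta_j=a_j^{d^j}$. Given $F_j\in\A_d(\eta_j)$ for $j\geq 1$, let $F(n)=F_n\circ\cdots\circ F_1$. Forn\ae ss \cite[Thm.\ 1.4]{F} proved that the basin
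\begin{equation}\label{basin}
\Omega=\{p\in\C^k: F(n)(p)\to 0\}
\end{equation}
is a Short $\C^k$. It is an increasing union of images of a polydisc under automorphisms of $\C^k$, so it is Runge.

Forn\ae ss and Pal \cite{FP} proposed to replace the discrete exhaustion of a Short $\C^k$ by a continuous one.

\begin{defn}\label{defn}
A {\it continuous exhaustion} of $\Omega$ is an increasing family of domains $\{\Omega_t\}_{t\geq 0}$ with union $\Omega$ such that
\begin{itemize}
\item[(a)] $\Omega_t=\bigcup_{s<t}\Omega_s$ for $t>0$;
\item[(b)] $\Omega_t$ is a component of the interior of $\bigcap_{s>t}\Omega_s$ for $t\geq 0$.
\end{itemize}
A Short $\C^k$ is {\it Loewner} if it has a continuous exhaustion whose members are all biholomorphic to the ball, or all to the polydisc, and satisfy
\begin{itemize}
\item[(c)] $\Omega_t\subset\subset\Omega_s$ for $t<s$, and $\overline{\Omega}_t=\bigcap_{s>t}\Omega_s$.
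\end{itemize}
\end{defn}

The definition printed in \cite{FP} lists only (a) and (c). Condition (b) is implicit there: it is a hypothesis of the Docquier--Grauert theorem \cite[Thm.\ 4.2]{ABW}, which is applied in \cite{FP} to show that a Loewner Short $\C^k$ is biholomorphic to a Runge domain. It follows from (c) whenever $\Omega_t$ is the interior of its closure, as in all the exhaustions built in \cite{FP}. Without it the notion would impose no restriction at all; see Prop.\ \ref{literal} below.

It is shown in \cite{FP} that the basins (\ref{basin}) of H\'enon maps are Loewner, and so are the sublevel sets of the Green function of a H\'enon map. The authors ask whether every Short $\C^k$ is Loewner, and they state their belief that every basin (\ref{basin}) is. Our main result disproves both statements when $k\geq 3$.

\begin{thm}\label{main}
Let $k\geq 3$ and $d\geq 5$.
\begin{enumerate}
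\item[A.] For every choice of $\{a_j\}$ there are automorphisms $F_j\in\A_d(\eta_j)$ fixing the origin whose basin has no continuous exhaustion by domains biholomorphic to bounded convex domains. In particular, there is a Runge Short $\C^k$ which is not Loewner.
\item[B.] If $a_j\to 0$, then the same conclusion holds for a residual set of sequences of automorphisms $F_j\in\A_d(\eta_j)$ fixing the origin.
\end{enumerate}
\end{thm}

Here the convex model may vary with $t$. In part B each factor has the topology of convergence of coefficients, and the space of sequences has the product topology; it is a Baire space.

The images of a Loewner chain form a continuous exhaustion of its range \cite[Sect.\ 4]{ABW}. Hence discrete time produces more manifolds than continuous time, even when all the maps are global automorphisms.

\begin{cor}
For $k\geq 3$, there is a non-autonomous basin of polynomial automorphisms of $\C^k$, of the form $(\ref{basin})$, which is not biholomorphic to the Loewner range of any Herglotz vector field on any bounded convex domain.
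\end{cor}

Some negative results in Loewner theory were known before. Arosio, Bracci and Wold \cite[Sect.\ 5]{ABW} observed that a non-Runge sequence of balls cannot be interpolated by a Loewner chain. Forn\ae ss and Wold \cite{FW} found an embedded ball in $\C^3$ which lies in no Loewner chain, because it is not Runge in any larger domain. Both results rest on a failure of Runge approximation. Our domains do have Runge exhaustions by polydiscs, and we must exclude all continuous exhaustions, whether or not they are related to the given one. At the other extreme, uniformly attracting basins are biholomorphic to $\C^k$ by the theorem of Bera and Verma \cite{BV}. See \cite{BT} for recent work on the transition between these basins and Short $\C^2$'s.

The obstruction we use is the following property. An {\it embedding} means an injective holomorphic map.

\begin{defn}
Let $m\geq 2$ be an integer. A domain $\Omega\ni 0$ has an {\it $m$-gap} if there is a $T\geq m$ such that no embedding $f:\B\to\Omega$ with $f(0)=0$ and $f(\B)\supseteq\B_{1/m}$ satisfies
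\[
T\leq \lvert\det f'(0)\rvert\leq mT.
\]
\end{defn}

Gaps are created by bounded psh functions. Suppose that a negative psh function on $\Omega$ had the singularity $\log\lvert\ell^2q\rvert$ at the origin, where $\ell$ is a linear form and $q$ a non-degenerate quadratic form. The Schwarz lemma would then bound the Jacobians of all the embeddings above. A Short $\C^k$ contains balls with arbitrarily large Jacobian, so it carries no such function. But a good approximation to such a function already forces a long gap. In three or more variables, $z_1^d+\theta z_1^2q$ is, for a suitable $q$, a limit of first components of automorphisms (\ref{form}), and this supplies the approximations. The algebraic identity behind this limit is the one used by Edo and Poloni \cite{EP} to degenerate tame automorphisms of $\C^3$ to wild ones.

In two variables the expectation of Forn\ae ss and Pal is correct.

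\begin{thm}\label{two}
For $k=2$ and every $d\geq 2$, each basin $(\ref{basin})$ is a Loewner Short $\C^2$.
\end{thm}

Thus the statement that all basins (\ref{basin}) in $\C^k$ are Loewner holds if and only if $k=2$. Finally, we show what happens if (b) is left out.

\begin{prop}\label{literal}
Every domain in $\C^k$, $k\geq 2$, which is an increasing union of biholomorphic images of $\B$ is the union of a family $\{\Omega_t\}_{t\geq 0}$ of such images satisfying {\rm (a)} and {\rm (c)}.
\end{prop}

We do not know whether an arbitrary Short $\C^2$ is Loewner. Nor do we settle the other question of \cite{FP}, whether every Short $\C^k$ is biholomorphic to a Runge domain. Thm.\ \ref{main} shows that for $k\geq 3$ the approach to it through continuous exhaustions cannot work in general.

\section{Gaps in the sizes of embedded balls}

We first show that a continuous exhaustion cannot cross long gaps.

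\begin{prop}\label{nocross}
Let $\Omega\ni 0$ be a domain in $\C^k$ with identically vanishing Kobayashi metric. If $\Omega$ has an $m$-gap for every $m$, then it has no continuous exhaustion by domains biholomorphic to bounded convex domains.
\end{prop}

\begin{proof}
Suppose that $\{\Omega_t\}$ is such an exhaustion. After shifting the parameter we may assume that $\overline{\B}_r\subset\Omega_0$ for some $r>0$. Bounded convex domains are taut, and their squeezing functions are bounded below by a positive constant depending only on $k$ \cite[Thm.\ 1]{NA}. The latter means that there are a constant $c\in(0,1)$ and embeddings $g_t:\Omega_t\to\B$ with
\[
g_t(0)=0,\qquad g_t(\Omega_t)\supset\overline{\B}_c .
\]
(For balls and polydiscs this is immediate.) Define $f_t:\B\to\Omega_t$ by $f_t(\zeta)=g_t^{-1}(c\zeta)$, and put $J(t)=\lvert\det f_t'(0)\rvert$. For any holomorphic $f:\B\to\Omega_t$ with $f(0)=0$, the Schwarz lemma applied to $g_t\circ f$ gives
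\begin{equation}\label{extremal}
\lvert\det f'(0)\rvert\leq c^{-k}J(t).
\end{equation}

Since $f_t(\B)\subset\subset\Omega_t$, condition (a) and (\ref{extremal}) show that, for $t>0$,
\begin{equation}\label{left}
J(t)\leq c^{-k}J(s)\quad\text{for all $s<t$ close enough to $t$.}
\end{equation}
Next let $s_i\downarrow t$. By tautness, a subsequence of $f_{s_i}$ converges to a map $f$ whose image lies in $\Omega_s$ for every $s>t$. If $\det f'(0)\neq 0$, then $f$ is an embedding by Hurwitz's theorem. Its image is then open and connected and contains $0$, so it lies in $\Omega_t$ by (b). Hence (\ref{extremal}) gives
\begin{equation}\label{right}
\limsup_{s\downarrow t}J(s)\leq c^{-k}J(t).
\end{equation}

Bounded holomorphic functions on $\Omega$ are constant, because the Kobayashi metric vanishes. By Montel's theorem, $g_t\to 0$ locally uniformly on $\Omega$ as $t\to\infty$. Therefore $J(t)\to\infty$, and there is a $t_0$ such that $f_t(\B)=g_t^{-1}(\B_c)$ contains $\B_r$ for $t\geq t_0$.

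Choose $m>\max\{1/r,\,J(t_0),\,c^{-2k}\}$ and let $T\geq m$ be given by the $m$-gap. Then $J(t_0)<T$, and $J(t)\notin[T,mT]$ for $t\geq t_0$. Let
\[
\tau=\inf\{t\geq t_0: J(t)>mT\}<\infty .
\]
We have $J<T$ on $[t_0,\tau)$. Thus $J(\tau)\leq c^{-k}T<mT$, by (\ref{left}) if $\tau>t_0$ and trivially if $\tau=t_0$. So there are $s_i\downarrow\tau$ with $J(s_i)>mT$. Now (\ref{right}) gives $mT\leq c^{-2k}T$, contrary to the choice of $m$.
\end{proof}

For the next two lemmas fix $r>0$ and a polynomial $h$ of the form
\begin{equation}\label{jet}
h(p)=\ell(p)^2q(p)+O(\lvert p\rvert^5)\quad\text{as } p\to 0,
\end{equation}
where $\ell\neq 0$ is a linear form and $q$ is a non-degenerate quadratic form on $\C^k$.

\begin{lem}\label{exact}
There is a $T_0>0$ with the following property. Let $f$ be a germ of biholomorphism with $f(0)=0$ and $\lVert f'(0)^{-1}\rVert\leq 1/r$. If $\log\lvert h\circ f\rvert$ agrees near $0$ with a psh function $w\leq 0$ defined on all of $\B$, then $\lvert\det f'(0)\rvert<T_0$.
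\end{lem}

\begin{proof}
For a unit vector $e$, the function $w(\lambda e)-4\log\lvert\lambda\rvert$ is subharmonic (or $\equiv-\infty$) on the punctured unit disc. It is bounded above near $0$ by (\ref{jet}). So it extends across $0$, and it is non-positive by the maximum principle. Hence $\lvert h(f(\zeta))\rvert\leq\lvert\zeta\rvert^4$ near $0$. With $L=f'(0)$, the terms of lowest order give
\[
\lVert(\ell\circ L)^2\,(q\circ L)\rVert\leq 1,
\]
where the norm of a homogeneous polynomial is its supremum on $\B$.

A product of non-zero polynomials is non-zero. By compactness there is therefore a $\kappa>0$ such that $\lVert \ell_1^2q_1\rVert\geq\kappa\lVert \ell_1\rVert^2\lVert q_1\rVert$ for all linear forms $\ell_1$ and quadratic forms $q_1$. Moreover $\lVert\ell\circ L\rVert\geq r\lVert\ell\rVert$, since $\lVert L^{-1}\rVert\leq 1/r$. It follows that
\[
\lVert q\circ L\rVert\leq\frac{1}{\kappa r^2\lVert\ell\rVert^2}.
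\]
This bounds the discriminant of $q\circ L$, which equals $(\det L)^2$ times that of $q$. Since $q$ is non-degenerate, $\det L$ is bounded in terms of $\ell$, $q$ and $r$.
\end{proof}

\begin{lem}\label{approx}
For every $\alpha>0$ and $T'>T_0$ there is an $\epsilon>0$ with the following property. Let $\Omega\supseteq\B_r$ be any domain carrying a psh function $v\leq 0$ with
\[
\int_{\B_r}\bigl\lvert v-\alpha\log\lvert h\rvert\bigr\rvert<\epsilon .
\]
Then no embedding $f:\B\to\Omega$ with $f(0)=0$ and $f(\B)\supseteq\B_r$ satisfies $T_0\leq\lvert\det f'(0)\rvert\leq T'$.
\end{lem}

\begin{proof}
Otherwise there are domains $\Omega^i$, functions $v_i$ and such embeddings $f_i$, with $v_i\to\alpha\log\lvert h\rvert$ in $L^1(\B_r)$. The $f_i$ need not form a normal family, but their inverses
\[
g_i=f_i^{-1}|_{\B_r}:\B_r\to\B
\]
do. Pass to a subsequence converging to $g$. Then $g(0)=0$, $\lVert g'(0)\rVert\leq 1/r$ and
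\[
1/T'\leq\lvert\det g'(0)\rvert\leq 1/T_0 .
\]
Choose a ball $U\subset\subset\B_r$ about $0$ such that $g$ is an embedding near $\overline U$, and a ball $V\subset\subset g(U)$ about $0$. For large $i$ we have $V\subset g_i(U)$. Thus $f_i(V)\subset U$, and $f_i\to f:=(g|_U)^{-1}$ uniformly on $V$.

The functions $w_i=\alpha^{-1}v_i\circ f_i$ are psh and non-positive on $\B$. A change of variables gives
\[
\int_V\bigl\lvert w_i-\log\lvert h\circ f_i\rvert\bigr\rvert
\leq\alpha^{-1}\sup_U\lvert\det g_i'\rvert^2\int_U\bigl\lvert v_i-\alpha\log\lvert h\rvert\bigr\rvert\longrightarrow 0 .
\]
Since $h\circ f_i\to h\circ f\not\equiv 0$ uniformly on $V$, it follows that $w_i\to\log\lvert h\circ f\rvert$ in $L^1_{\rm loc}(V)$.

A sequence of non-positive psh functions on $\B$ either tends to $-\infty$ locally uniformly, or has a subsequence converging in $L^1_{\rm loc}(\B)$ to a psh function \cite[Thm.\ 3.2.12]{H}. The first case has just been excluded. We obtain a psh function $w\leq 0$ on $\B$ which equals $\log\lvert h\circ f\rvert$ almost everywhere on $V$, and hence everywhere on $V$. As $\lvert\det f'(0)\rvert\geq T_0$, this contradicts Lemma \ref{exact}.
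\end{proof}

\section{Non-Loewner Short $\C^k$'s: Proof of Thm.\ \ref{main}}

For the moment let $k,d\geq 2$ be arbitrary. Let $N$ be the number of monomials of degree at most $d-1$, and let $D=\{\lVert p\rVert_\infty<1/2\}$. For $F\in\A_d(\eta)$ and $p\in D$ we have
\begin{equation}\label{contract}
\lvert P_i(p)\rvert\leq N\eta,\qquad \lVert F(p)\rVert_\infty\leq\tfrac12\lVert p\rVert_\infty+N\eta .
\end{equation}
Fix $j_0$ such that $N\eta_j<1/4$ for $j\geq j_0$. By (\ref{contract}), the domains
\[
D_n=F(n)^{-1}(D),\qquad n\geq j_0,
\]
increase, and their union is the basin $\Omega$. Let $Z_n$ be the first component of $F(n)$ and put
\[
u_n=\max\{d^{-n}\log\lvert Z_n\rvert,\ \log a_n\}.
\]
The next lemma is a variant of the construction of the potential in \cite{F}. What matters for us is that the error does not depend on the later maps.

\begin{lem}\label{potential}
There is a constant $C=C(k,d)$ such that, for each $n\geq j_0$, the basin $\Omega$ carries a psh function $v\leq 0$ with $\lvert v-u_n\rvert\leq Cd^{-n}$ on $D_n$.
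\end{lem}

\begin{proof}
Put $M=2N$, $b=a_n$ and $\mu_i=\max\{\lvert Z_i\rvert,Mb^{d^i}\}$ for $i\geq n$. On $D_i$, by (\ref{contract}),
\[
\lvert Z_{i+1}-Z_i^d\rvert\leq Nb^{d^{i+1}}\leq\tfrac12\mu_i^d .
\]
Thus $\mu_{i+1}\leq 2\mu_i^d$. Where $\mu_i=\lvert Z_i\rvert$ we get $\mu_{i+1}\geq\frac12\mu_i^d$, and elsewhere $\mu_{i+1}\geq Mb^{d^{i+1}}=M^{1-d}\mu_i^d$. Hence on $D_i$,
\[
\bigl\lvert d^{-i-1}\log\mu_{i+1}-d^{-i}\log\mu_i\bigr\rvert\leq (d-1)\,d^{-i-1}\log M .
\]
So the psh functions $d^{-i}\log\mu_i$ converge locally uniformly on $\Omega$ to a psh function $v$. Since $\mu_i\leq M$ on $D_i$, we have $v\leq 0$. On $D_n$, both $v$ and $u_n$ differ from $d^{-n}\log\mu_n$ by at most $d^{-n}\log M$. We may take $C=2\log M$.
\end{proof}

In the rest of this section $k\geq 3$ and $d\geq 5$. Write $(z_1,z_2,z_3)=(z,y,x)$ and consider the non-degenerate quadratic form
\[
Q=y^2-2xz+z_4^2+\cdots+z_k^2 .
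\]

\begin{lem}\label{degenerate}
Let $\eta>0$ and $\theta=\eta/4$. For small $\delta>0$ there are automorphisms $G_\delta\in\A_d(\eta)$ fixing the origin which converge, as $\delta\to 0$, to a polynomial map with first component $z^d+\theta z^2Q$.
\end{lem}

\begin{proof}
Put
\[
A=z^2+2\delta y,\qquad B=z^3+3\delta yz+3\delta^2x .
\]
Expanding, we find the cancellation exploited in \cite{EP}:
\[
A^3-B^2=3\delta^2z^2(y^2-2xz)+\delta^3(8y^3-18xyz)-9\delta^4x^2 .
\]
Therefore
\[
R=\frac{A^3-B^2}{3\delta^2}+A\,(z_4^2+\cdots+z_k^2)
\]
has degree $4$, and $R=z^2Q+O(\delta)$ coefficientwise. Write $d=2\nu+3\nu'$ with integers $\nu,\nu'\geq 0$, and set
\[
G_\delta=\bigl(A^\nu B^{\nu'}+\theta R+\delta z,\ \theta A,\ \theta B,\ \theta z_4,\ldots,\theta z_k\bigr).
\]
The map $(z,A,B,z_4,\ldots,z_k)$ is a triangular automorphism. The first component of $G_\delta$ is $\delta z$ plus a polynomial in $A,B,z_4,\ldots,z_k$. Hence $G_\delta$ is an automorphism, and clearly $G_\delta(0)=0$.

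The polynomial $A^\nu B^{\nu'}-z^d$ has degree at most $d-1$ and coefficients $O(\delta)$. The remaining terms of $G_\delta$ have degree at most $4\leq d-1$ and coefficients of modulus at most $2\theta+O(\delta)$. So $G_\delta\in\A_d(\eta)$ for small $\delta$, and the limit is as stated.
\end{proof}

\subsection*{Proof of Theorem \ref{main}}
Replacing $a_j$ by $a_j/j$ only shrinks the sets $\A_d(\eta_j)$, so in both parts we may assume that $a_j\to 0$. Let $\mathcal S$ be the space of all sequences of automorphisms $F_j\in\A_d(\eta_j)$ fixing the origin. It is non-empty, since
\[
H_\delta=(z_1^d+\delta z_k,\ \delta z_1,\ldots,\delta z_{k-1})
\]
belongs to $\A_d(\eta)$ for $0<\delta\leq\eta$.

\medskip
\no
{\it Claim:} Let $m\geq 2$ and $j>j_0$, and let $F_1,\ldots,F_{j-1}$ be an initial segment of a sequence in $\mathcal S$. It can be extended to an initial segment $F_1,\ldots,F_n$ with the following property: every sequence in $\mathcal S$ whose first $n$ terms are close enough to $F_1,\ldots,F_n$ has a basin with an $m$-gap.

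\medskip
Choose $0<r\leq 1/m$ with $\overline{\B}_r\subset D_{j-1}$. Put
\[
\theta=\eta_j/4,\qquad \alpha=d^{-j},\qquad h=(z^d+\theta z^2Q)\circ F(j-1).
\]
Since $F(j-1)$ is an automorphism fixing the origin and $d\geq 5$, the polynomial $h$ has the form (\ref{jet}). Take $T_0$ from Lemma \ref{exact}, enlarged so that $T_0\geq m$. Take $\epsilon$ from Lemma \ref{approx} with $T'=mT_0$.

As $a_n\to 0$ and $\log\lvert h\rvert$ is locally integrable, we can fix $n>j$ so large that $u=\max\{\alpha\log\lvert h\rvert,\log a_n\}$ satisfies
\[
\int_{\B_r}\Bigl(\bigl\lvert u-\alpha\log\lvert h\rvert\bigr\rvert+Cd^{-n}\Bigr)<\epsilon .
\]
Now let $F_j=G_\delta$, as in Lemma \ref{degenerate} with $\eta=\eta_j$, and let $F_{j+1}=\cdots=F_n=H_\delta$. These maps are admissible for small $\delta$. As $\delta\to 0$ we have $Z_n\to h^{d^{n-j}}$ uniformly on $\overline{\B}_r$, and hence $u_n\to u$ uniformly there. So for a sufficiently small $\delta$,
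\begin{equation}\label{open}
\overline{\B}_r\subset D_n\qquad\text{and}\qquad
\int_{\B_r}\Bigl(\bigl\lvert u_n-\alpha\log\lvert h\rvert\bigr\rvert+Cd^{-n}\Bigr)<\epsilon .
\end{equation}

Keep $h$ fixed. Then (\ref{open}) is an open condition on the first $n$ terms of a sequence. If a sequence satisfies it, Lemma \ref{potential} gives a psh function $v\leq 0$ on its basin with $\int_{\B_r}\lvert v-\alpha\log\lvert h\rvert\rvert<\epsilon$. By Lemma \ref{approx}, and since $r\leq 1/m$, this basin has an $m$-gap with $T=T_0$. The claim is proved.

\medskip
\no
{\it Proof of A.} Start with any initial segment of length $j_0$ and apply the claim successively for $m=2,3,\ldots$. The resulting sequence has a basin with an $m$-gap for every $m$. This basin is a Runge Short $\C^k$, and Prop.\ \ref{nocross} applies to it.

\medskip
\no
{\it Proof of B.} A limit of maps in $\A_d(\eta)$ whose Jacobian at $0$ is non-zero is an injective polynomial map by Hurwitz's theorem, and so is an automorphism. Thus each factor of $\mathcal S$ is locally closed in a finite dimensional space. It follows that $\mathcal S$ is completely metrizable, hence a Baire space. By the claim, for each $m$ the sequences whose basin has an $m$-gap contain a dense open subset of $\mathcal S$. Prop.\ \ref{nocross} applies to every sequence in the intersection of these sets. \qed

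\section{Loewner Short $\C^2$'s: Proof of Thm.\ \ref{two}}

Let $k=2$, with coordinates $(z,w)$, and let $D$ be the bidisc of radius $1/2$. Write $U\prec U'$ if there is a family $\{U_s\}_{0\leq s\leq 1}$ from $U_0=U$ to $U_1=U'$ such that
\begin{itemize}
\item $U_s\subset\subset U_t$ for $s<t$;
\item $[0,1]$ is a finite union of closed intervals, on each of which $U_s=\Phi_s(D)$ for a continuous family of automorphisms $\Phi_s$ of $\C^2$.
\end{itemize}
By the continuity of $\Phi_s^{-1}$, such a family satisfies $\bigcup_{s<t}U_s=U_t$ for $t>0$ and $\bigcap_{s>t}U_s=\overline U_t$ for $t<1$. Also $U_t$ is the interior of $\overline U_t$. The relation $\prec$ is transitive and invariant under automorphisms.

\begin{lem}\label{plane}
For each $d\geq 2$ there is an $\eta>0$ such that $F(D)\prec D$ for all $F\in\A_d(\eta)$.
\end{lem}

\begin{proof}
We use the Jung--van der Kulk theorem in the following form (see \cite{vdE}). If $(f,g)$ is a polynomial automorphism of $\C^2$ with $\deg f\geq\max\{\deg g,2\}$, then the leading form of $f$ is a constant multiple of a power of the leading form of $g$.

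Let $F=(f,g)\in\A_d(\eta)$. Then the leading form of $g$ is $\alpha z^{d'}$, where $\alpha\neq 0$ and $d=ed'$ with $e\geq 2$. We argue by induction on $d$. All implied constants depend only on $d$.

\medskip
\no
{\it Case 1: $d'=1$.} Since the Jacobian is constant,
\[
F(z,w)=(p(z)+\delta w,\ \alpha z+\beta),\qquad \delta\neq 0 .
\]
Here we follow the deformation used in \cite{FP}. If $\eta$ is small, then $\lvert p(z)\rvert<1/3$ for $\lvert z\rvert\leq 11/20$. Put
\[
U_s=\Bigl\{\bigl((1-s)p(z)+u,\ \alpha z+\beta\bigr):\ \lvert z\rvert<\frac12+\frac{s}{20},\ \ \lvert u\rvert<\frac{\lvert\delta\rvert}{2}+\frac{s}{3}\Bigr\}.
\]
Then $U_0=F(D)$. For $s<t$, the identity
\[
(1-s)p+u=(1-t)p+\bigl(u+(t-s)p\bigr)
\]
shows that $\overline U_s\subset U_t$. For small $\eta$, the set $U_1$ is a product of two round discs and is relatively compact in $D$. Linear interpolation of the centres and radii gives $U_1\prec D$. Hence $F(D)\prec D$.

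\medskip
\no
{\it Case 2: $d'\geq 2$.} We factor $F$ into two maps of lower degree, again with small coefficients. Put $q=(g-\beta)/\alpha$, where $\beta$ is a constant. Write $f=p(q)+\rho$, with $p$ a polynomial in one variable and $\deg\rho$ as small as possible. Since $(\rho,q)$ is an automorphism, the Jung--van der Kulk theorem and minimality give $\deg\rho<d'$. So $p$ is monic of degree $e$. Choose $\beta$ so that $p$ has no term of degree $e-1$, and absorb the constant term of $p$ into $\rho$. Then
\begin{equation}\label{root}
f-q^e=\sum_{l=1}^{e-2}c_l\,q^l+\rho ,
\end{equation}
and the right side has degree less than $d-d'$. Thus $q$ is an approximate root of $f$ in the sense of Abhyankar and Moh, and it can be computed from the top terms of $f$.

Indeed, write $q=z^{d'}+q_1+\cdots+q_{d'}$, with $q_i$ homogeneous of degree $d'-i$. For $1\leq i\leq d'$, the parts of degree $d-i$ of $f$ and $q^e$ agree. The latter is $ez^{d-d'}q_i$ plus a sum of products, each of which contains a factor from $q_1,\ldots,q_{i-1}$ and involves no later $q_l$. Inductively, every $q_i$ has coefficients $O(\eta)$. The same then holds for $f-q^e$. Comparing the coefficients of $z^{ld'}$ in (\ref{root}) for $l=e-2,\ldots,1$ gives $c_l=O(\eta)$, and then $\rho=O(\eta)$. Finally, $\alpha$ and $\beta=g(0)-\alpha q(0)$ are $O(\eta)$.

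Now $F=G\circ F'$, where
\[
F'=\bigl(q,\ \rho/\sqrt\eta\bigr),\qquad G(z,w)=\bigl(p(z)+\sqrt\eta\,w,\ \alpha z+\beta\bigr).
\]
These automorphisms lie in $\A_{d'}(O(\sqrt\eta))$ and $\A_e(O(\sqrt\eta))$ respectively, and $2\leq d',e<d$. For small $\eta$ the induction hypothesis gives $F'(D)\prec D$ and $G(D)\prec D$. Therefore $F(D)\prec G(D)\prec D$.
\end{proof}

\subsection*{Proof of Theorem \ref{two}}
Since $\eta_n\to 0$, Lemma \ref{plane} shows that for all large $n$,
\[
D_n=F(n+1)^{-1}\bigl(F_{n+1}(D)\bigr)\prec F(n+1)^{-1}(D)=D_{n+1}.
\]
The $D_n$ exhaust $\Omega$. Joining the corresponding families end to end gives an exhaustion by biholomorphic images of the bidisc which satisfies (a), (b) and (c). \qed

\section{The continuity condition: Proof of Prop.\ \ref{literal}}

The idea is to grow thin tentacles from one ball until it is dense in the next. The tentacles are produced by the device used to expose boundary points in \cite{DFW}. Nothing in this section is needed for the theorems above.

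Call $f(\B)$ a {\it regular ball} if $f$ is an embedding of a neighbourhood of $\overline\B$. By a {\it path} we mean a family of regular balls, indexed by a compact interval, which satisfies (a) and (c) on that interval.

\medskip
\no
{\it Claim:} Let $U\subset\subset V$ be regular balls and let $W\subset V$ be open and non-empty. There is a path from $U$ to a regular ball $U'\subset\subset V$ which meets $W$.

\medskip
Write $U=f(\B)$ and choose $R>1$ such that $f$ embeds a neighbourhood of $\overline{\B}_R$ into $V$. If $f(\B_R)$ meets $W$, the balls $f(\B_t)$, $1\leq t\leq R$, form the required path. Otherwise, as $V\setminus f(\overline{\B}_R)$ is connected, we can extend $f$ to a smooth embedding into $V$ of
\[
S=\overline{\B}_R\cup\bigl([R,R+1]\times\{0\}\bigr)
\]
which sends $(R+1,0)$ into $W$. Complete its derivative along the segment to an invertible complex linear $1$-jet. By Mergelyan approximation of jets on such sets \cite[Sect.\ 3.8]{Fo}, there is an embedding $g$ of a neighbourhood of $S$ into $V$, with $g(R+1,0)\in W$, which is as close to $f$ on $\overline{\B}_R$ as we like. Fix $1<r<R$. If $g$ is close enough to $f$, then
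\[
\bigl((1-t)f+tg\bigr)\bigl(\B_{1+t(r-1)}\bigr),\qquad 0\leq t\leq 1,
\]
is a path from $U$ to $g(\B_r)$, because its boundary moves strictly outwards.

Let $\Delta_r\subset\C$ be the disc of radius $r$ about $0$. Let $E\subset\C$ be a smooth Jordan domain containing $K=\overline{\Delta}_r\cup[r,R+1]$. The level curves of harmonic measure in the ring $E\setminus\overline{\Delta}_r$ bound domains $E_t$, $0\leq t\leq 1$, which increase continuously from $E_0=\Delta_r$ to $E_1=E$. Their boundaries are analytic for $t<1$. Let $\phi_t$ be a Riemann map from $E_t$ onto the unit disc with $\phi_t(0)=0$, and put
\[
Y_t=\Bigl\{(z_1,z')\in E_t\times\C^{k-1}:\ \lvert\phi_t(z_1)\rvert^2+\frac{\lvert z'\rvert^2}{(r+t(R-r))^2}<1\Bigr\}.
\]
By the Schwarz lemma, $\{Y_t\}_{0\leq t\leq t_1}$ is a path starting at $\B_r$, for each $t_1<1$. For $t_1$ near $1$ we have $(R+1,0)\in Y_{t_1}$.

As $E$ shrinks to $K$, the Carath\'eodory kernel theorem gives $\phi_1^{-1}(\zeta_1)\to r\zeta_1$ locally uniformly, if we normalize $\phi_1'(0)>0$. The points of $Y_1$ are $(\phi_1^{-1}(\zeta_1),R\zeta')$ with $\zeta\in\B$, and $\zeta'$ is small when $\lvert\zeta_1\rvert$ is near $1$. So $Y_1$ lies in any prescribed neighbourhood of $S$ once $E$ is thin enough. The balls $g(Y_t)$, $0\leq t\leq t_1$, then complete the path. This proves the claim.

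\medskip
Apply the claim successively to the members of a countable base of open subsets of $V$. We get a family $\{\Omega_t\}_{0\leq t<1}$, starting at $U$, whose union $\Omega_1$ is dense in $V$. Since $\Omega_1$ is bounded, biholomorphisms $\B\to\Omega_t$ sending $0$ to a fixed point form a normal family, as do their inverses. A limit as $t\to 1$ is a biholomorphism from $\B$ onto $\Omega_1$.

Write $V=f_V(\B)$ and put $\Omega_t=f_V(\B_{1+\epsilon(t-1)})$ for $1<t\leq 2$, with $\epsilon>0$ small. Then
\[
\bigcap_{t>1}\Omega_t=\overline V=\overline{\Omega}_1 ,
\]
so (a) and (c) hold on $[0,2]$. The given domain is exhausted by relatively compact regular balls. We repeat the construction from $\Omega_2$ with larger and larger such balls $V$, and obtain the required family. \qed

\end{document}
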